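\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\demo}{\noindent {\it Proof. }}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}

\title{The conjugacy problem is solvable after two cyclic extensions of a free group, but not after three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bogopolski, Martino, Maslakova and Ventura solved the conjugacy problem in cyclic extensions of finitely generated free groups. We determine how many times the extension can be repeated. Every cyclic extension of a [f.g.\,free]-by-cyclic group has solvable conjugacy problem. In particular, the twisted conjugacy problem and Brinkmann's orbit problem are solvable for every automorphism of a [f.g.\,free]-by-cyclic group. On the other hand, we construct a group $(F\rtimes\Z^2)\rtimes\Z$, with $F$ free of finite rank, whose conjugacy problem is unsolvable.
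\end{abstract}

\section{Introduction}

Let $F$ be a finitely generated free group. An \emph{$n$-fold cyclic extension} of $F$ is a group $G_n$ with a series
$$
F=G_0\lhd G_1\lhd\cdots\lhd G_n
$$
whose quotients are cyclic. Each term need only be normal in the next one. For example, if $G_1=F\times\langle c\rangle$ and $G_2$ is the mapping torus of an automorphism sending a basis element $x$ to $xc$, then $F$ is not normal in $G_2$.

All these groups are finitely presented and have solvable word problem. If $F$ is cyclic they are polycyclic, and their conjugacy problem is solvable for every $n$. For arbitrary $F$, the case $n=1$ is the theorem of Bogopolski, Martino, Maslakova and Ventura \cite{BMMV}. We settle all other values of $n$.

\begin{thm}\label{two}
Every $2$-fold cyclic extension of a finitely generated free group has solvable conjugacy problem.
\end{thm}

\begin{thm}\label{three}
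There is a $3$-fold cyclic extension of a finitely generated free group $F$, of the form $(F\rtimes\Z^2)\rtimes\Z$, with unsolvable conjugacy problem.
\end{thm}

Direct products with free abelian groups then give unsolvable examples for every $n\geq 3$.

The proof in \cite{BMMV} rests on two algorithms for an automorphism $\psi$ of a free group. One decides \emph{twisted conjugacy}: $u\sim_\psi v$ if $(g\psi)^{-1}ug=v$ for some $g$. The other solves \emph{Brinkmann's problem}, which asks whether some $u\psi^k$ is conjugate to $v$. Both problems make sense in any group, and we obtain the following.

\begin{cor}\label{tw}
The $\psi$-twisted conjugacy problem and Brinkmann's problem for $\psi$ are solvable for every automorphism $\psi$ of a [f.g.\,free]-by-cyclic group. Some group $F\rtimes\Z^2$ has an automorphism with unsolvable twisted conjugacy problem.
\end{cor}

The closest earlier case of Theorem~\ref{two} is due to Martino \cite{Mar}, who treats cyclic extensions of torsion-free one-ended hyperbolic groups. This covers the case where $G_1=F\rtimes\Z$ is hyperbolic, that is, contains no $\Z^2$. On the negative side, there are [f.g.\,free]-by-free groups \cite{Mil} and $\Z^4$-by-free groups \cite{BMV} with unsolvable conjugacy problem. In both, the quotient is a non-abelian free group, whereas all the successive quotients in Theorem~\ref{three} are cyclic.

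We need the following two results on free groups.

\begin{thm}\label{free}
Given an automorphism $\theta$ of a finitely generated free group $H$, and $u,v\in H$, one can
\begin{enumerate}
\item[(i)] compute generators for the fixed subgroup of $\theta$ {\rm\cite{Mas,BM}};
\item[(ii)] decide whether $u\sim_\theta v$ {\rm\cite{BMMV}};
\item[(iii)] compute the set of $k\in\Z$ such that $u\theta^k$ is conjugate to $v$, which is empty or a coset of a subgroup of $\Z$.
\end{enumerate}
\end{thm}

In (iii), Brinkmann's algorithm \cite{Bri} finds one $k$ if there is one. The subgroup is then found by finitely many checks, because the period of a $\theta$-periodic conjugacy class divides the order of $\theta$ on $H_1(H;\Z/3)$ \cite[Part~II, Theorem~4.1]{HM}.

\begin{thm}[Lee \cite{Lee}]\label{lee}
For a non-abelian free group $H$ of finite rank there is a word $W(x,y)$ with the following property. If $a,b\in H$ do not commute, then $W(a,b)\neq 1$, and $W(a',b')=W(a,b)$ implies that the pairs $(a,b)$ and $(a',b')$ are simultaneously conjugate.
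\end{thm}

From now on \emph{free-by-cyclic} means $F\rtimes\Z$ with $F$ free of finite rank, possibly trivial. We call $F$ the \emph{fibre}. In Sections~\ref{centre}--\ref{expo} we fix such a group $G$ and a cyclic extension
$$
E=G\rtimes\langle t\rangle ,
$$
and we write $\sigma:E\to\Z$ for the map with kernel $G$. We treat in turn the cases where the monodromy of $G$ has finite order, polynomial growth and exponential growth. Theorem~\ref{three} is proved in Section~\ref{neg}, which is independent of the others.

\medskip

We add some remarks on the method.

The use of graphs of groups follows Pr\'eaux \cite{Pre} and Martino \cite{Mar}. Here, however, $E$ need not act acylindrically on the trees that arise, and a conjugacy class can meet an edge group in an infinite set. Lemmas~\ref{estZ} and~\ref{estC} show that only finitely many classes in edge groups matter. Invariant trees for free-by-cyclic groups are constructed in \cite{AM} and \cite{AGHW}, and we derive the version we need in Proposition~\ref{tree}. In the exponential case we adapt the approach to conjugacy in relatively hyperbolic groups (see \cite{Bum}) to the group $E$, which need not be relatively hyperbolic.

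Our algorithms depend on the group $E$. Finitely many data, such as a graph of groups or a hyperbolicity constant, are built into each of them. We claim neither uniformity in $E$ nor any complexity bound. A quantity is called \emph{bounded} if a bound for it can be computed from the input, and an element is bounded if its word length is.

The induction needs a second problem. The \emph{coset problem} in a group takes as input an element $g$ and two tuples $(a_1,\dots,a_k)$ and $(b_1,\dots,b_l)$, generating abelian subgroups $A$ and $B$. It asks for the set
$$
\{(m,n)\in\Z^k\times\Z^l \;:\; a_1^{m_1}\cdots a_k^{m_k}\,g\,b_1^{n_1}\cdots b_l^{n_l}=1\},
$$
which is empty or a coset of a subgroup. We refer to it as the equation $agb=1$. It is enough to solve it, for all $g$, after passing to finite index subgroups of $A$ and $B$. A solution also lets us compute $A\cap gB$, and decide membership in $B$, when $B$ is only virtually abelian. We call a group \emph{tame} if its conjugacy problem and its coset problem are solvable. Polycyclic-by-finite groups are tame, and their centralisers are computable \cite{BCRS,LW}.

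We close the introduction with an observation that will be used twice.

\begin{lem}\label{chain}
Fix finitely many finitely generated subgroups of $E$ with solvable membership and conjugacy problems. Suppose that, for inputs $z,z'$ of a certain kind, one can compute $R$ with the following property. If $z$ and $z'$ are conjugate, they are joined by a chain of elements of length at most $R$, in which consecutive terms are conjugate either by an element of length at most $R$ or inside one of the fixed subgroups. Then conjugacy is decidable for these inputs.
\end{lem}

\demo The two kinds of step define a computable finite graph on the ball of radius $R$. The elements $z,z'$ are conjugate exactly when they lie in the same component. $\Box$

\section{Groups with centre}\label{centre}

\begin{prop}\label{vf}
Let $V$ be a finitely generated virtually free group and $Q=V\rtimes\langle t\rangle$. Then $Q$ is tame, and generators for the centraliser of a given element can be computed.
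\end{prop}

For centralisers when $V$ is free, see also \cite{Car}.

\medskip

\demo We may assume that $V$ is not virtually cyclic. Let $H$ be a characteristic free subgroup of finite index $d$ in $V$, and write $\sigma$ for the map $Q\to\Z$.

An element $z\in Q$ induces an automorphism $\theta$ of $H$, whose fixed subgroup is $C_H(z)$. For $v\in H$, the elements $z$ and $zv$ are conjugate by an element of $H$ if and only if $1\sim_\theta v$. By Theorem~\ref{free} and a transversal of $H$ in $V$, we can therefore decide whether two elements of $Q$ are \emph{$V$-conjugate} (conjugate by an element of $V$), and we can compute $C_V(z)$.

Suppose $\sigma(z)=r\neq0$. Every element of $Q$ has the form $vt^jz^k$ with $v\in V$ and $0\le j<|r|$. So $z'$ is conjugate to $z$ if and only if it is $V$-conjugate to one of the $t^jzt^{-j}$. The centraliser of $z$ is generated by $z$, by $C_V(z)$, and by one element of $Vt^j$ for each $j$ for which this coset meets it.

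Suppose $z\in V$. Call $z$ periodic if it is $V$-conjugate to $t^kzt^{-k}$ for some $k>0$. Torsion elements are periodic, since they form finitely many classes in $V$. If $z$ has infinite order, then $z^d\in H$ has finitely many $d$-th roots in $V$. Hence $z$ is periodic if and only if the conjugacy class of $z^d$ in $H$ is, which we can decide.

If $z$ is periodic, we find its period by search and argue as before. Otherwise $C_Q(z)=C_V(z)$. In that case Theorem~\ref{free}(iii) gives the finitely many $k$ for which $t^kz^dt^{-k}$ is $V$-conjugate to $z'^d$, and we test each of them for $z$ and $z'$.

It remains to solve the coset problem, and it is enough to do so in $H\rtimes\langle t\rangle$. Write $A=\langle a_0,\alpha\rangle$ and $B=\langle b_0,\beta\rangle$, where $a_0$ and $b_0$ generate $A\cap H$ and $B\cap H$. Roots in $H$ are unique, so we may enlarge $A$ and $B$ and assume that each of $a_0,b_0$ is trivial or not a proper power.

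If $\sigma$ vanishes on $A$ or on $B$, then applying $\sigma$ reduces the problem to an equation $a_0^kg'b_0^l=1$ in $H$, which is easily solved. Otherwise we pass to finite index subgroups and multiply $g$ by a power of $\beta$, so that $\sigma(\alpha)=\sigma(\beta)\ne0$ and $g\in H$. We must find the coset of those $m\in\Z$ for which
$$
g_m=\alpha^mg\beta^{-m}\in\langle a_0\rangle\langle b_0\rangle .
$$
The exponents of $a_0$ and $b_0$ are then found in $H$.

We work in $H\rtimes\langle\alpha\rangle=H\rtimes\langle\beta\rangle$. If $a_0=1$, we adjoin to $H$ a new free generator commuting with $\alpha$, and call it $a_0$. We do the same for $b_0$ and $\beta$. This does not change the condition on $g_m$, so we may assume $a_0,b_0\ne1$. The condition now says that the pair $(a_0,b_0)$ is simultaneously conjugate in $H$ to
$$
(a_0,\;g_mb_0g_m^{-1})=\alpha^m\,(a_0,\;gb_0g^{-1})\,\alpha^{-m}.
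$$
If $a_0$ and $b_0$ commute, then $\alpha$ commutes with both and the condition does not depend on $m$. If they do not, then by Theorem~\ref{lee} it says that $\alpha^mW(a_0,gb_0g^{-1})\alpha^{-m}$ is conjugate in $H$ to $W(a_0,b_0)$. Theorem~\ref{free}(iii) finishes the proof. $\Box$

\bigskip

Recall that $G$ has non-trivial centre if and only if its monodromy has finite order in $\Out(F)$, and if and only if $G$ is virtually a direct product of a free group and $\Z$. If moreover $F$ is non-abelian, the centre $Z$ is infinite cyclic and $G/Z$ is virtually free; see \cite[Section~2]{AGHW}.

\begin{prop}\label{cen}
If $G$ has non-trivial centre, then $E$ is tame.
\end{prop}

\demo If $F$ is abelian, then $E$ is polycyclic. Otherwise Proposition~\ref{vf} applies to $Q=E/Z$.

For the conjugacy problem, we first solve it in $Q$, and so reduce to the case $z'\in zZ$. The preimage in $E$ of the centraliser of $zZ\in Q$ has a computable finite generating set. It acts by conjugation on $zZ\cong\Z$ through computable maps $n\mapsto\pm n+c$. So its orbits are computable.

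For the coset problem, we solve it in $Q$, and so reduce to the case $g\in Z$. The pairs $(a,b)$ with $ab\in Z$ form a computable abelian group. It acts on $Z$ by $g\mapsto agb$, again through maps $n\mapsto\pm n+c$. So we can compute the set of pairs taking $g$ to $1$. $\Box$

\bigskip

We write $|y|$ for word length and $|y|_\infty=\lim|y^n|/n$ for stable word length. The latter is invariant under conjugation, and is a seminorm on each abelian subgroup.

\begin{lem}\label{estZ}
Let $G$ have non-abelian fibre and centre $Z\neq1$. Let $A\cong\Z^3$ be a subgroup of $E$ with $\sigma(A)\ne0$ and $A\cap Z\ne1$. Let $\|\cdot\|$ be a seminorm on $A\otimes\mathbb{R}$ whose kernel is the line spanned by $A\cap Z$. There is a constant $K$ such that, for all $y\in A$:
\begin{enumerate}
\item[(a)] if $y$ commutes with an element $g\in G$ with $\langle g\rangle\cap A=1$, $g\neq1$, then $\|y\|\le K|\sigma(y)|$;
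\item[(b)] if $y$ is conjugate in $E$ to $z$, then $\|y\|\le K|z|$.
\end{enumerate}
\end{lem}

\demo Let $Q=E/Z$, and let $H$ be a characteristic free subgroup of finite index in $G/Z$. Both statements are homogeneous in $y$. So we may pass to a finite index subgroup and assume that the image of $A$ in $Q$ is $\langle b\rangle\times\langle s\rangle$, with $1\neq b\in H$ and $\sigma(s)\ne0$. Let $b^ks^n$ be the image of $y$. Since $|n|\le|\sigma(y)|$, we only need to bound $k$.

(a) Let $\ell$ be the axis of $b$ in a Cayley tree of $H$. Let $\pi$ be the projection to $\ell$, defined on the ends of the tree other than $b^{\pm\infty}$. Conjugation by $s$ is a quasi-isometry of the tree which fixes every power of $b$. Hence it changes $\pi(\xi)$ by at most a constant $K_0$, for every $\xi$. Conjugation by $b$ translates $\pi(\xi)$ by at least $1$.

A power of the image of $g$ lies in $H$ and does not commute with $b$. Its attracting end is fixed by $b^ks^n$. Therefore $|k|\le K_0|n|$.

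(b) Conjugation gives a homomorphism $Q\to\Aut(H)\le\Out(H*\Z)$, under which $b$ has infinite order. Infinite order elements of $\Out(H*\Z)$ have positive stable length \cite{Ali}, so $|b|_\infty>0$ in $Q$. Computing stable lengths in $Q$, we get $|k|\,|b|_\infty\le|z|+|n|\,|s|_\infty$. $\Box$

\section{Polynomial growth}\label{poly}

Groups act on graphs on the left, and $G_p$, $E_p$ denote the stabilisers of a vertex or oriented edge $p$. If $G$ has finitely many orbits, then $\sigma(E_p)\ne0$, so $E_p=G_p\rtimes\Z$. An action of $G$ on a tree is \emph{acylindrical} if, for some $\kappa$, no non-trivial element of $G$ fixes a segment of length $\kappa$.

\begin{lem}\label{cyc}
Let $F$ be non-abelian, and let $G$ act minimally and non-trivially on a tree with cyclic edge stabilisers. Then the edge stabilisers are infinite, and each $G_v$ is free-by-cyclic, with fibre $F\cap G_v$ a proper free factor of $F$.
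\end{lem}

\demo If the normal subgroup $F$ fixed a vertex, it would fix the whole tree, which is impossible. So $F$ acts minimally, and hence with finitely many orbits. It follows that every stabiliser has non-trivial image in $G/F$. In particular the edge stabilisers meet $F$ trivially. $\Box$

\begin{prop}\label{tree}
Suppose that $G$ has polynomially growing monodromy and trivial centre. Then $E$ acts without inversions on a tree $T$, on which $G$ acts minimally, non-trivially and acylindrically, and which is of one of the following types.
\begin{enumerate}
\item[{\rm(S)}] Every $G_e$ is infinite cyclic. Each edge $e$ has an endpoint, called its \emph{far end}, such that $G_e\cap G_{e'}=1$ for all other edges $e'$ at that endpoint.
\item[{\rm(L)}] The tree is bipartite. For a black vertex $v$, the group $G_v$ is free-by-cyclic with non-abelian fibre and centre $Z_v\ne1$. A white vertex $w$ has finite valence, and $G_w$ is virtually $\Z^2$. If $w\ne w'$ are neighbours of $v$, then $Z_v$ is a finite index subgroup of $G_w\cap G_{w'}$. If $v\ne v'$ are neighbours of $w$, then $Z_v\cap Z_{v'}=1$.
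\end{enumerate}
\end{prop}

\demo Some power of the monodromy is unipotent \cite{BFH}. Let $G^0\lhd G$ be the corresponding finite index subgroup containing $F$. It is enough to construct a tree on which $\Aut(G)$ acts.

\emph{Superlinear growth.} Here $G^0$ acts non-trivially and acylindrically on a tree with cyclic edge stabilisers. This is the topmost edge splitting of Macura \cite{Mac}; see \cite{KV} and \cite[Section~4]{BGGH}. We prove the following claim: if a free-by-cyclic group $\Gamma$ with non-abelian fibre has such an action, on a tree $S$, then $\Aut(\Gamma)$ acts on a $\Gamma$-tree of type (S).

This suffices. Applied to $G^0$, the claim gives a tree on which $G$ acts. Since $G$ is torsion-free, this action is acylindrical with cyclic edge stabilisers, so the claim applies to $G$ as well.

Let $J$ be a JSJ tree of $\Gamma$ over cyclic subgroups \cite{RS}, \cite[Section~6]{GL3}. Its edge groups are elliptic in all splittings over cyclic subgroups. Each vertex group is elliptic in all such splittings, or is virtually $\Z^2$, or is the fundamental group of a hyperbolic surface. The last case is excluded, because the vertex groups are free-by-cyclic by Lemma~\ref{cyc}. As $S$ is acylindrical, all vertex groups of $J$ are elliptic in $S$.

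Let $J_c$ be the tree of cylinders of $J$ for commensurability \cite{GL1}. A cylinder is a maximal set of edges with commensurable stabilisers. The tree $J_c$ joins each cylinder $Y$ to those of its vertices which lie in at least two cylinders. It depends only on the deformation space of $J$, so $\Aut(\Gamma)$ acts on it. The stabiliser of $Y$ commensurates an infinite cyclic group $C$ which is elliptic in $S$. It preserves the bounded subtree of points of $S$ fixed by non-trivial elements of $C$, so it is elliptic in $S$ too.

Collapse all edges of $J_c$ with non-cyclic stabiliser, and call the result $T$. A non-cyclic subgroup fixes at most one vertex of $S$. So the stabilisers of all the vertices in one collapsed component fix the same vertex of $S$, and this vertex is fixed by the stabiliser of the component. Hence all vertex groups of $T$ are elliptic in $S$, and the action on $T$ is non-trivial. We replace $T$ by its minimal subtree if necessary.

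Two edges of $T$ have commensurable stabilisers only if they come from edges of $J_c$ at the same cylinder. So the end of an edge away from its cylinder is a far end. In particular no non-trivial element fixes a segment of length~$3$. This proves the claim.

\emph{Linear growth.} Here $G^0$ acts minimally on a bipartite tree $T$ with the following properties \cite{AM,DT}; see also \cite[Proposition~4.4]{BGGH}.
\begin{itemize}
\item A black vertex $v$ has stabiliser $F_v\times\langle t_v\rangle$, with $F_v\le F$ finitely generated and non-abelian.
\item A white vertex has stabiliser $\Z^2$, which fixes all edges at that vertex.
\item The stabilisers of two distinct edges at $v$ intersect in $\langle t_v\rangle$.
\item For distinct neighbours $v,v'$ of a white vertex, $\langle t_v\rangle\cap\langle t_{v'}\rangle=1$.
\end{itemize}
Thus the action is acylindrical, and a non-trivial power of $t_v$ fixes exactly the ball of radius $2$ about $v$.

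It follows that $T$ has an intrinsic description. Black vertices are the commensurability classes of infinite cyclic subgroups whose commensurator is not virtually abelian. White vertices are the commensurability classes of subgroups $\Z^2$ which virtually contain at least two of these cyclic subgroups. Adjacency is virtual inclusion. This description is the same for $G^0$ and $G$, and is preserved by $\Aut(G)$. The properties in (L) pass from $G^0$ to $G$. $\Box$

\bigskip

In type (S) the groups $E_e$ are virtually $\Z^2$. In type (L), a finite index subgroup of $E_w$ centralises $Z_v$ and $Z_{v'}$ for two neighbours $v,v'$ of $w$. So $E_w$ and the edge groups are virtually $\Z^3$.

We argue by induction on the rank of $F$. In type (S) the vertex groups $G_v$ have polynomially growing monodromy and fibres of smaller rank, by Lemma~\ref{cyc}. In type (L) all vertex groups $E_v$ are tame, by Proposition~\ref{cen}.

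If the vertex groups have solvable coset problem, then membership in edge groups is decidable. So we can compute in $T$ using normal forms: we can find geodesics, translation lengths, segments of axes, and fixed vertices. The next lemma is stated for graphs because it is needed again in Section~\ref{expo}.

\begin{lem}\label{paths}
Let $E$ act computably on a graph, with finitely many orbits of edges. Suppose that the edge stabilisers are finitely generated and virtually abelian, and that the vertex stabilisers are finitely generated with solvable coset problem. Let $\gamma,\gamma'$ be given finite paths, with at least one edge.
\begin{enumerate}
\item[(i)] For a finitely generated abelian subgroup $A$ fixing the initial vertex of $\gamma$, we can compute $\{a\in A: a\gamma=\gamma'\}$.
\item[(ii)] We can decide whether $x\gamma=\gamma'$ for some $x\in E$.
\end{enumerate}
\end{lem}

\demo (i) Suppose that the elements matching the first $i$ edges form the coset $a_iA_i$, where $A_i$ fixes the $i$-th vertex $u$ of $\gamma$. Let $e,e'$ be the next edges of $\gamma,\gamma'$. If they lie in different orbits, the set is empty. Otherwise we find $y\in E_u$ with $ye=a_i^{-1}e'$, and compute $A_i\cap yE_e$ inside $E_u$.

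(ii) The elements matching the first edge form a finite union of cosets of an abelian group. Apply (i) to each of them. $\Box$

\begin{prop}\label{coset}
If $G$ has polynomially growing monodromy, then $E$ has solvable coset problem.
\end{prop}

\demo By Proposition~\ref{cen} and induction, we may assume that $T$ exists and that its vertex groups have solvable coset problem. A finitely generated abelian subgroup $A$ is either elliptic or acts by translations on a line $\ell_A$.

In both cases we can compute $\{a\in A:au=u'\}$ for given vertices $u,u'$. In the elliptic case this is Lemma~\ref{paths}(i). In the other case, the projections of $u$ and $u'$ to $\ell_A$ determine the translation of $a$, which reduces us to the elliptic kernel of the action on $\ell_A$.

Consider the equation $agb=1$. If $B$ fixes a vertex $u$, then $a(gu)=u$. This confines $a$ to a computable coset of $A\cap E_u$, and leaves a coset problem in $E_u$. The case where $A$ is elliptic is symmetric.

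Otherwise, choose hyperbolic elements $h\in A$ and $h'\in B$. The group of elements of $E$ acting as translations on $\ell_A$ embeds in $\Z^2$, by means of $\sigma$ and the signed translation length. Indeed, the kernel lies in $G$ and fixes a line. So this group is abelian, and it is the centraliser of $h$.

If $h$ and $h'$ commute, then $A$ and $B$ lie in this group, any solvable instance has $g$ in it, and the problem is linear algebra. If they do not commute, then $\ell_A$ and $\ell_B$ share no ray, since otherwise $[h,h']\in G$ would fix a ray. So the projection $I$ of $\ell_B$ to $\ell_A$ is a computable finite segment. For a solution, $a^{-1}I$ is the projection of $g\ell_B$ to $\ell_A$. Thus there is no solution if $gh'g^{-1}$ commutes with $h$, and otherwise the translation of $a$ is determined. We are then back in the case where $A$ is elliptic. $\Box$

\begin{lem}\label{estC}
Let $G$ have polynomially growing monodromy, and let $C$ be a malnormal infinite cyclic subgroup of $G$. Suppose that the centraliser $A$ of $C$ in $E$ has $\sigma(A)\ne0$, so that $A\cong\Z^2$. Fix a norm on $A\otimes\mathbb{R}$.
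\begin{enumerate}
\item[(a)] There is $K$ such that $\|y\|\le K|\sigma(y)|$ whenever $y\in A$ commutes with an element of $G\setminus C$.
\item[(b)] Given $z\in E$, we can compute a bound on $\|y\|$ for all $y\in A$ conjugate to $z$.
\end{enumerate}
\end{lem}

\demo By malnormality, $C$ is the centraliser in $G$ of each of its non-trivial elements. So if $G$ has non-trivial centre, then $G=C$ and the lemma is clear. Otherwise we use the tree $T$, and induction on the rank of $F$.

Suppose that $C$ acts hyperbolically. Then $A$ translates along the axis of $C$, and $\|y\|$ is comparable to $|\sigma(y)|$ plus the translation length of $y$. This gives (b). If $y$ is hyperbolic and commutes with $g\in G$, then $g$ translates along the same axis. So $g$ commutes with $C$, and $g\in C$. Hence $y$ is elliptic in (a), which proves (a).

Suppose that $C$ fixes a vertex. In type (L) every vertex group is non-cyclic with non-trivial centre, so it has no malnormal infinite cyclic subgroup. Thus $T$ has type (S).

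Let $D$ be the subtree of points fixed by some non-trivial element of $C$. If $e$ and $ge$ are edges of $D$, with $g\in G$, then $g$ commensurates $C$, so $g\in C$. As the $C$-orbits in $D$ are finite, $D$ is finite. It is invariant under $A$. Replacing $y$ and $z$ by a fixed power, we may assume that $y$ fixes $D$ pointwise. For each vertex $u$ of $D$, the inductive hypothesis applies to the malnormal subgroup $C\cap G_u$ of $G_u$.

If $y$ fixes an edge outside $D$, then it fixes such an edge $e$ at a vertex $u$ of $D$. Then $y^2$ centralises $G_e$, and $G_e\cap C=1$. Part (a) for $E_u$ gives $\|y\|\le K|\sigma(y)|$, which suffices for both statements. So assume that the fixed set of $y$ is exactly $D$.

For (a), an element $g\in G\setminus C$ commuting with $y$ preserves $D$. A power of $g$ then fixes a vertex $u$ of $D$ and still lies outside $C$. We apply (a) for $E_u$.

For (b), we may assume that $z$ is elliptic, and we find a vertex $v$ fixed by $z$. For each $u\in D\cap Ev$ we choose $x_u$ with $x_uv=u$. If $y=xzx^{-1}$, then $u=xv$ lies in $D$, and $y$ is conjugate in $E_u$ to $x_uzx_u^{-1}$. We apply (b) for these finitely many groups $E_u$. $\Box$

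\begin{prop}\label{polytame}
If $G$ has polynomially growing monodromy, then $E$ is tame.
\end{prop}

\demo Only the conjugacy problem remains. We may assume that $T$ exists and that its vertex groups are tame. Let $z,z'$ be given. We may assume that they have the same translation length $l$, and that $\sigma(z)=\sigma(z')$.

Suppose $l>0$. Take a segment $\gamma$ of length $l+\kappa$ in the axis of $z$, oriented in the direction of translation. A conjugator carries $\gamma$ to a positively oriented segment of the axis of $z'$, and modulo $\langle z'\rangle$ there are $l$ such segments. Conversely, if $x$ carries $\gamma$ to one of them, then $xzx^{-1}$ and $z'$ agree on a segment of length $\kappa$. They differ by an element of $G$, so they are equal. Hence Lemma~\ref{paths}(ii) decides this case.

Suppose $l=0$. After conjugating, $z$ and $z'$ fix vertices $v$ and $v'$ from a fixed set of orbit representatives. In type (L) we may take $v$ and $v'$ black. Indeed, an element fixing no black vertex fixes a unique white one, and for such elements the problem is solved in the white vertex groups.

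Assume that $xzx^{-1}=z'$, so that $z'$ fixes the segment $[v',xv]$. Call the edges of this segment (in type (S)), or its white vertices (in type (L)), its \emph{junctions}. We claim that the stable length of $z'$ in $E_p$ is bounded for every junction $p$. Here we use generating sets transported from the stabilisers of orbit representatives.

In type (S), let $u$ be the far end of $p$. The group $G_p$ is malnormal in $G_u$, and its centraliser in $E_u$ has index at most $2$ in $E_p$. If $u$ is an endpoint of the segment, Lemma~\ref{estC}(b) for $E_u$ bounds $z'^2$. If not, then $z'$ fixes another edge at $u$. So $z'^2$ centralises the $G$-stabiliser of that edge, and Lemma~\ref{estC}(a) applies.

In type (L), let $u_1,u_2$ be the neighbours of $p$ on the segment. A fixed power $z'^d$ lies in a free abelian subgroup of finite index in the stabiliser of each junction. For $j=1,2$, Lemma~\ref{estZ} for $E_{u_j}$ bounds $z'^d\in E_p$ modulo $Z_{u_j}$. We use part (b) if $u_j$ is an endpoint. Otherwise we use part (a), with $g$ taken from the stabiliser of the other junction next to $u_j$. Since $Z_{u_1}\cap Z_{u_2}=1$, the two seminorms add up to a norm. There are finitely many orbits of triples $(u_1,p,u_2)$, so the claim follows.

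In a finitely generated virtually abelian group, every $y$ is conjugate to an element of length at most $K(|y|_\infty+1)$, for a constant $K$. (Write $y=y_0a$, with $y_0$ in a finite set and $a$ in a normal free abelian subgroup of finite index. Conjugating by that subgroup makes the component of $a$ in the image of $1-y_0$ bounded.)

So for each junction $p$ we can choose $g_p\in E$ such that $g_p^{-1}p$ is the orbit representative and $y_p=g_p^{-1}z'g_p$ is bounded. Consecutive junctions share a vertex fixed by $z'$. So, after conjugation by bounded elements, the corresponding elements $y_p$ are conjugate in the stabiliser of a representative vertex. The same holds for $z'$ and the first $y_p$, and for $z$ and the last one. Lemma~\ref{chain} completes the proof. $\Box$

\section{Exponential growth}\label{expo}

Let $G$ now have exponentially growing monodromy. Then $G$ is one-ended, and it is hyperbolic relative to a finite collection of proper non-cyclic subgroups \cite{GaL,Gho,DL}. These subgroups are free-by-cyclic with fibres in $F$ and polynomially growing monodromy. Their conjugacy classes are permuted by $\Aut(G)$ \cite[Proposition~3.6]{Mut}. A subgroup of $G$ is \emph{elementary} if it is parabolic or cyclic.

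We use the canonical JSJ tree $T$ of Guirardel and Levitt \cite[Sections~3.3 and~4.1]{GL2}, which has the following properties.
\begin{itemize}
\item $\Aut(G)$ acts on $T$, and parabolic subgroups are elliptic.
\item Every edge has infinite stabiliser, and joins an \emph{elementary} vertex to a non-elementary one. Distinct elementary vertices have distinct stabilisers, and these are maximal elementary subgroups.
\item A non-elementary vertex is quadratically hanging or rigid. If $v$ is rigid, the automorphisms fixing $v$ have finite image in $\Out(G_v)$.
\end{itemize}
There are no quadratically hanging vertices. The edges at such a vertex have cyclic stabilisers, so collapsing all other orbits of edges would contradict Lemma~\ref{cyc}. For each rigid $v$, some element $s_v\in E_v\setminus G$ centralises $G_v$.

We do not compute in $T$. Its role is to produce a graph in which we can compute. Recall that a graph is \emph{fine} if each edge lies in finitely many circuits (embedded cycles) of each length.

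\begin{prop}\label{graph}
The group $E$ acts on a connected, fine, hyperbolic graph $X$ with the following properties.
\begin{enumerate}
\item[(i)] $G$ acts freely on oriented edges, with finitely many orbits.
\item[(ii)] Vertex stabilisers in $E$ are tame, and membership in them is decidable.
\item[(iii)] Each element of $E$ is loxodromic or has a power fixing a vertex.
\end{enumerate}
\end{prop}

\demo Let $\mathcal V$ consist of the maximal parabolic subgroups of $G$ and the stabilisers of the elementary vertices of $T$. If there are none, then $T$ is a single rigid vertex, and we let $\mathcal V$ be the $E$-conjugacy class of a maximal cyclic subgroup. The group $E$ acts on $\mathcal V$ by conjugation, and $G$ has finitely many orbits. Moreover $G$ is hyperbolic relative to a set of orbit representatives \cite{Osi}. In particular, distinct members of $\mathcal V$ intersect trivially.

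Call a pair of distinct members of $\mathcal V$ \emph{good} if some element of $E\setminus G$ fixes both. If $v$ is rigid, then $s_v$ fixes every member of $\mathcal V$ that meets $G_v$ non-trivially. Every member of $\mathcal V$ meets some rigid vertex group non-trivially. Two rigid vertex groups at distance $2$ in $T$ both meet the stabiliser of the vertex between them. Hence the good pairs are the edges of a connected graph on $\mathcal V$.

Since $G$ is finitely generated, finitely many $E$-orbits of good pairs already form a connected graph $X$. Each of these is a finite union of $G$-orbits, because its stabiliser is not contained in $G$. This gives (i).

By \cite[Sections~4 and~7]{Bow}, any connected $G$-invariant graph on $\mathcal V$ with finitely many orbits of edges is fine and hyperbolic. Furthermore, a non-trivial element of $G$ is loxodromic or fixes a unique vertex.

The stabiliser in $E$ of $U\in\mathcal V$ is $U\rtimes\Z$, which is tame by Proposition~\ref{polytame}. Membership in it reduces, by the maps $E\to E/G$ and $G\to G/F$, to membership in the finitely generated subgroup $U\cap F$ of $F$. This gives (ii).

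For (iii), send $U$ to the elementary vertex of $T$ with stabiliser $U$, or, if there is none, to the unique vertex fixed by $U$. This map is $E$-equivariant, hence Lipschitz. So an element that is hyperbolic on $T$ is loxodromic on $X$. An element fixing an elementary vertex of $T$ fixes a vertex of $X$.

An element fixing a rigid vertex $v$ has a power $gs$, with $g\in G_v$ and $s\in\langle s_v\rangle$. Here $s$ commutes with $g$ and fixes a vertex of $X$. If $g$ is loxodromic, so is $gs$. If $g\ne1$ fixes a vertex, then $s$ fixes it too, by uniqueness. If $g=1$ there is nothing to prove. $\Box$

\bigskip

The action on $X$ is computable, by (i) and (ii). Stabilisers in $E$ of oriented edges are infinite cyclic, so Lemma~\ref{paths} applies.

We can also list the circuits of length at most $L$ through a given edge. To see this, note that by hyperbolicity every circuit longer than some constant $L_0$ has a shortcut, which splits it into two shorter circuits sharing an edge. So any two edges of a circuit of length $L$ are linked by a chain of at most $2^L$ circuits of length at most $L_0$. These short circuits form finitely many $G$-orbits, which are part of our fixed data.

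Consequently we can list all geodesics between two given vertices, by comparing them with any one path between these vertices. We call two edges \emph{close} if, ignoring orientations, they are equal or lie on a common circuit of bounded length.

\begin{prop}\label{expcp}
If $G$ has exponentially growing monodromy, then $E$ has solvable conjugacy problem.
\end{prop}

\demo Let $z,z'$ be given, with $\sigma(z)=\sigma(z')$. Fix a vertex $o$ and a hyperbolicity constant $\delta\ge1$. We search for a power of $z$ fixing a vertex and, in parallel, for $n$ with
$$
d(o,z^{2n}o)\ge d(o,z^no)+100\delta .
$$
By Proposition~\ref{graph}(iii), exactly one search succeeds. In the second case $z$ is loxodromic, and the $\langle z^n\rangle$-translates of a geodesic $[o,z^no]$ form a quasi-geodesic $\omega$ with known constants. We do the same for $z'$, and may assume that both elements are of the same kind.

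\medskip

\emph{The loxodromic case.} If $xzx^{-1}=z'$, then $x\omega$ and $\omega'$ are at bounded Hausdorff distance $R$. Take a sufficiently long subpath of $\omega'$ starting at $o$, and a subpath of $x\omega$ whose ends are within $R$ of its ends. Erase the loops in both, and join their ends by paths of length at most $R$. All these paths have bounded length.

An edge in the middle of the path in $x\omega$ is a bridge of the union of that path and the two short ones. So either it belongs to the path in $\omega'$, or it lies on a circuit which uses an edge of that path. In both cases it is close to an edge of $\omega'$ from a known finite list.

Multiplying $x$ on the right by a power of $z^n$, we may assume that this middle edge is $xe$ for an edge $e$ of $[o,z^no]$. Thus we can compute finitely many pairs $(e,f)$ of oriented edges such that, if $z$ and $z'$ are conjugate, some conjugator satisfies $xe=f$ for one of them.

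Given that $xe=f$, the equation $xzx^{-1}=z'$ is equivalent to $x(ze)=z'f$. This is because $G$ acts freely on oriented edges and $\sigma(z)=\sigma(z')$. Form a path consisting of $e$, then a geodesic, then $ze$. We must decide whether it can be carried to one of the finitely many paths consisting of $f$, then a geodesic, then $z'f$. This is Lemma~\ref{paths}(ii).

\medskip

\emph{The elliptic case.} If $\sigma(z)=0$, then $z$ and $z'$ are trivial or fix unique vertices, and the problem is solved in a vertex stabiliser. So let $\sigma(z)=r\ne0$. A conjugator can be multiplied by powers of $z$. After replacing $z$ by each $t^jzt^{-j}$ with $0\le j<|r|$ in turn, it is therefore enough to produce a chain as in Lemma~\ref{chain} when $xzx^{-1}=z'$ with $x\in G$.

The geodesics between the points of a finite $\langle z\rangle$-orbit form a finite connected $z$-invariant subgraph $\Delta$, which we can compute. Define $\Delta'$ in the same way for $z'$. Let $u_0,\dots,u_n$ be a shortest path from $\Delta'$ to $x\Delta$, with edges $e_1,\dots,e_n$, and put $u_i'=z'u_i$.

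Then $u_0',\dots,u_n'$ is another shortest path between the same two subgraphs. By hyperbolicity, $d(u_i,u_i')\le D$ for all $i$, with $D\geq 1$ bounded. Call the distance to $\Delta'$ the \emph{level}. So $u_i$ and $u_i'$ have level $i$, and all vertices of $x\Delta$ have level at least $n$.

For each $i$ we define a \emph{lower path} from $u_i$ to $u_i'$. It descends $2D$ steps along the first path, crosses by a geodesic, and climbs back along the second. If $i\le2D$, it descends to $u_0$ instead, and crosses by a simple path in $\Delta'$. The \emph{upper path} is defined symmetrically, using $x\Delta$. Both have bounded length. The interior of the lower path has levels less than $i$ if $i>0$, and the interior of the upper path has levels greater than $i$ if $i<n$. We draw two conclusions.

\begin{enumerate}
\item[(1)] For $1\le i\le n$, the edges $e_i$ and $z'e_i$ are close. Indeed, both join the lower path for $i-1$ to the upper path for $i$, and these two paths are disjoint.
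\item[(2)] If $u_i\ne u_i'$, then $e_i$ and $e_{i+1}$ are close. Indeed, they are the first edges of the lower and upper paths for $i$, which have the same ends and do not return to $u_i$.
\end{enumerate}

In (2), $e_0$ is the first edge of the lower path for $0$, and $e_{n+1}$ is the first edge of the upper path for $n$. If $z'$ fixes $u_0$, we take for $e_0$ an edge at $u_0$ chosen in advance. If $z'$ fixes $u_n$, we take for $e_{n+1}$ the $x$-translate of an edge at $x^{-1}u_n$ chosen in advance. In all cases $e_0$ and $x^{-1}e_{n+1}$ belong to a computable finite list.

Orient the edges $e_i$. Let $g_i\in G$ be the unique element carrying a representative edge to $e_i$, and put $y_i=g_i^{-1}z'g_i$. The elements $g_0$ and $x^{-1}g_{n+1}$ are bounded. So $y_0$ and $y_{n+1}$ are conjugates of $z'$ and $z$ by bounded elements.

For $1\le i\le n$, the element $y_i$ moves a representative edge to a close edge, by (1). It is determined by that oriented edge and by $\sigma(y_i)=r$, so it is bounded.

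Finally we compare $y_i$ and $y_{i+1}$. If $z'$ moves $u_i$, then $g_i^{-1}g_{i+1}$ is bounded, by (2). If $z'$ fixes $u_i$, then after conjugation by bounded elements, $y_i$ and $y_{i+1}$ are conjugate in the stabiliser of a representative vertex. This is the required chain. $\Box$

\bigskip

\noindent\emph{Proof of Theorem~\ref{two}.} Let $F\lhd G_1\lhd G_2$ have cyclic quotients, and let $t\in G_2$ generate $G_2/G_1$. Then $G_2$ is a quotient of the semidirect product $G_1\rtimes\Z$ defined by conjugation by $t$, and the quotient map is injective on each coset of $G_1$. So two elements of $G_2$ in the same coset of $G_1$ are conjugate if and only if their lifts to one coset in $G_1\rtimes\Z$ are.

It is therefore enough to treat $G_1\rtimes\Z$. If $G_1/F$ is finite, we use Proposition~\ref{vf}. If it is infinite, we use Proposition~\ref{polytame} or Proposition~\ref{expcp}, according to the growth of the monodromy. $\Box$

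\section{Three extensions}\label{neg}

We use the arithmetic form of register machines, due to Minsky \cite{Min} and Conway \cite{Con}. Similar machines have recently been applied to membership problems by Kazachkov \cite{Kaz}. There is a finite set of states, including $q_0$ and $q_h$, and a finite set of rules
$$
(q,\;mk+r)\longrightarrow(q',\;m'k+r'),\qquad 0\le r<m,\quad 0\le r'<m',
$$
with the following properties. At most one rule applies to each pair $(q,n)$. No rule applies in the state $q_h$. The set of $n\ge1$ for which $(q_0,n)$ leads to $(q_h,1)$ is not recursive.

To obtain such a system, take a register machine with non-recursive halting set which empties its registers before it halts, and store the registers as exponents of primes. An increment is a rule $(q,k)\to(q',pk)$. A conditional decrement is a rule $(q,pk)\to(q',k)$, together with the rules $(q,pk+r)\to(q'',pk+r)$ for $0<r<p$.

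We allow all $k\in\Z$ in the rules. This is harmless, since the two sides of a rule are both negative or both non-negative. Regard the rules as the edges of a graph on the pairs $(q,n)$. Each vertex has at most one successor, and $(q_h,1)$ has none. So $(q_0,n)$ lies in the connected component of $(q_h,1)$ if and only if it leads to $(q_h,1)$.

\bigskip

\noindent\emph{Proof of Theorem~\ref{three}.} Consider a finite connected graph in which each edge carries a \emph{test} $\lambda$, which is one of the linear forms $0$, $x$, $y$ on $\Z^2$, and a \emph{shift} $(i,j)\in\Z^2$. Put a copy of $\Z^4$ at each vertex and a copy of $\Z^3$ on each edge. Embed the edge group in the groups at its initial and terminal vertices by
$$
(w,x,y)\mapsto\big(w,\,x,\,y,\,\lambda(x,y)\big)
\quad\text{and}\quad
(w,x,y)\mapsto\big(w,\,x+iw,\,y+jw,\,\lambda(x,y)\big).
$$
Let $\Gamma$ be the fundamental group of this graph of groups.

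We first check that $\Gamma$ has the required form. The first coordinate is respected by all identifications. So it defines a homomorphism $\Gamma\to\Z$, trivial on the stable letters and surjective on every edge group. Its kernel $\Gamma_2$ is the fundamental group of the graph of groups obtained by setting $w=0$ throughout.

When $w=0$, the identifications respect $(x,y)$. This gives a homomorphism $\Gamma_2\to\Z^2$, again surjective on every edge group. Its kernel $F$ is the fundamental group of a finite graph of infinite cyclic groups with trivial edge groups. So $F$ is free of finite rank. Both homomorphisms split inside a vertex group, and hence $\Gamma=(F\rtimes\Z^2)\rtimes\Z$.

Write $[v;x,y]$ for the element $(1,x,y,0)$ of the group at $v$. An edge from $v$ to $v'$ identifies $[v;x,y]$ with $[v';x+i,y+j]$ when $\lambda(x,y)=0$, and it identifies elements of this form with nothing else. The vertex groups are abelian. So, by Bass--Serre theory, two such elements are conjugate in $\Gamma$ if and only if they are joined by a sequence of these identifications, used in either direction.

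Now we choose the graph. For each state $q$, take a vertex $v_q$ with a loop of test $0$ and shift $(1,1)$. For each rule $\rho:(q,mk+r)\to(q',m'k+r')$, take a vertex $v_\rho$ and the following three edges:
\begin{itemize}
\item an edge from $v_q$ to $v_\rho$, with test $y$ and shift $(-r,0)$;
\item a loop at $v_\rho$, with test $0$ and shift $(m,m')$;
\item an edge from $v_\rho$ to $v_{q'}$, with test $x$ and shift $(0,-r')$.
\end{itemize}
We keep only the component of $v_{q_0}$. It contains $v_{q_h}$, since the machine halts on some input.

Modulo the loop at $v_q$, the element $[v_q;x,y]$ is determined by $n=x-y$. So these classes correspond to the pairs $(q,n)$. The class of $(q,n)$ crosses the first edge of $\rho$ only as $[v_q;n,0]$, and it arrives as $[v_\rho;n-r,0]$.

A class modulo the loop at $v_\rho$ contains at most one element with $y=0$ and at most one with $x=0$. The class of $[v_\rho;n-r,0]$ contains one with $x=0$ exactly when $n=mk+r$ for some $k$. That element is $[v_\rho;0,-m'k]$. It crosses the last edge to $[v_{q'};0,-m'k-r']$, which represents $(q',m'k+r')$.

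Thus the classes at $v_\rho$ link exactly the pairs related by $\rho$. It follows that $[v_{q_0};n,0]$ is conjugate in $\Gamma$ to $[v_{q_h};1,0]$ if and only if $(q_0,n)$ leads to $(q_h,1)$. This is undecidable. $\Box$

\bigskip

\noindent\emph{Proof of Corollary~\ref{tw}.} Let $\psi$ be an automorphism of a group $N$, and form $N\rtimes\langle t\rangle$ with $t^{-1}gt=g\psi$. As in \cite{BMMV}, two elements $u,v\in N$ are conjugate in this group if and only if some $u\psi^k$ is conjugate to $v$ in $N$. The elements $tu$ and $tv$ are conjugate if and only if $u\sim_\psi v$, because a conjugator can be moved into $N$ by multiplying it by a power of $tu$.

So the first statement follows from Theorem~\ref{two}. For the second, take $N=\Gamma_2$ and $t=[v_{q_h};1,0]$. The elements $[v_{q_0};n,0]$ all lie in $t\Gamma_2$, so the undecidable instances above are instances of twisted conjugacy in $\Gamma_2=F\rtimes\Z^2$. $\Box$

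\begin{thebibliography}{99}

\bibitem{Ali} E.~Alibegovi\'c, \emph{Translation lengths in $\Out(F_n)$}, Geom. Dedicata \textbf{92} (2002), 87--93.

\bibitem{AGHW} N.~Andrew, Y.~Guerch, C.~Horbez and R.~D. Wade, \emph{Finiteness properties of centralisers in $\Out(F_N)$ and automorphisms of free-by-cyclic groups}, arXiv:2611.04581.

\bibitem{AM} N.~Andrew and A.~Martino, \emph{Free-by-cyclic groups, automorphisms and actions on nearly canonical trees}, J. Algebra \textbf{604} (2022), 451--495.

\bibitem{BCRS} G.~Baumslag, F.~B. Cannonito, D.~J.~S. Robinson and D.~Segal, \emph{The algorithmic theory of polycyclic-by-finite groups}, J. Algebra \textbf{142} (1991), 118--149.

\bibitem{BFH} M.~Bestvina, M.~Feighn and M.~Handel, \emph{The Tits alternative for $\Out(F_n)$ I}, Ann. of Math. \textbf{151} (2000), 517--623.

\bibitem{BMMV} O.~Bogopolski, A.~Martino, O.~Maslakova and E.~Ventura, \emph{Free-by-cyclic groups have solvable conjugacy problem}, arXiv:math/0405178; Bull. London Math. Soc. \textbf{38} (2006), 787--794.

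\bibitem{BMV} O.~Bogopolski, A.~Martino and E.~Ventura, \emph{Orbit decidability and the conjugacy problem for some extensions of groups}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2003--2036.

\bibitem{BM} O.~Bogopolski and O.~Maslakova, \emph{An algorithm for finding a basis of the fixed point subgroup of an automorphism of a free group}, Internat. J. Algebra Comput. \textbf{26} (2016), 29--67.

\bibitem{BGGH} E.~Bongiovanni, P.~Ghosh, F.~G\"ultepe and M.~Hagen, \emph{Characterizing hierarchically hyperbolic free by cyclic groups}, arXiv:2508.15738.

\bibitem{Bow} B.~H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. \textbf{22} (2012), 1250016.

\bibitem{Bri} P.~Brinkmann, \emph{Detecting automorphic orbits in free groups}, J. Algebra \textbf{324} (2010), 1083--1097.

\bibitem{Bum} I.~Bumagin, \emph{The conjugacy problem for relatively hyperbolic groups}, Algebr. Geom. Topol. \textbf{4} (2004), 1013--1040.

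\bibitem{Car} A.~Carvalho, \emph{Computing centralizers in [f.g. free]-by-cyclic groups}, arXiv:2310.08723.

\bibitem{Con} J.~H. Conway, \emph{Unpredictable iterations}, Proceedings of the Number Theory Conference (Boulder, 1972), 49--52.

\bibitem{DL} F.~Dahmani and R.~Li, \emph{Relative hyperbolicity for automorphisms of free products and free groups}, J. Topol. Anal. \textbf{14} (2022), 55--92.

\bibitem{DT} F.~Dahmani and N.~Touikan, \emph{Unipotent linear suspensions of free groups}, preprint, 2023.

\bibitem{GaL} F.~Gautero and M.~Lustig, \emph{The mapping-torus of a free group automorphism is hyperbolic relative to the canonical subgroups of polynomial growth}, arXiv:0707.0822.

\bibitem{Gho} P.~Ghosh, \emph{Relative hyperbolicity of free-by-cyclic extensions}, Compos. Math. \textbf{159} (2023), 153--183.

\bibitem{GL1} V.~Guirardel and G.~Levitt, \emph{Trees of cylinders and canonical splittings}, Geom. Topol. \textbf{15} (2011), 977--1012.

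\bibitem{GL2} V.~Guirardel and G.~Levitt, \emph{Splittings and automorphisms of relatively hyperbolic groups}, Groups Geom. Dyn. \textbf{9} (2015), 599--663.

\bibitem{GL3} V.~Guirardel and G.~Levitt, \emph{JSJ decompositions of groups}, Ast\'erisque \textbf{395} (2017).

\bibitem{HM} M.~Handel and L.~Mosher, \emph{Subgroup decomposition in $\Out(F_n)$}, Mem. Amer. Math. Soc. \textbf{264} (2020), no.~1280.

\bibitem{Kaz} I.~Kazachkov, \emph{The membership problem for right-angled Artin groups and mapping class groups}, arXiv:2611.37215.

\bibitem{KV} M.~Kudlinska and M.~Valiunas, \emph{Free-by-cyclic groups are equationally Noetherian}, preprint, 2024.

\bibitem{Lee} D.~Lee, \emph{On certain C-test words for free groups}, J. Algebra \textbf{247} (2002), 509--540.

\bibitem{LW} J.~C. Lennox and J.~S. Wilson, \emph{On products of subgroups in polycyclic groups}, Arch. Math. \textbf{33} (1979), 305--309.

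\bibitem{Mac} N.~Macura, \emph{Detour functions and quasi-isometries}, Q. J. Math. \textbf{53} (2002), 207--239.

\bibitem{Mar} A.~Martino, \emph{The conjugacy problem in cyclic extensions of one-ended hyperbolic groups}, arXiv:2608.08595.

\bibitem{Mas} O.~S. Maslakova, \emph{The fixed point group of a free group automorphism}, Algebra and Logic \textbf{42} (2003), 237--265.

\bibitem{Mil} C.~F. Miller, \emph{On group-theoretic decision problems and their classification}, Ann. of Math. Studies 68, Princeton University Press, 1971.

\bibitem{Min} M.~Minsky, \emph{Computation: finite and infinite machines}, Prentice-Hall, 1967.

\bibitem{Mut} J.~P. Mutanguha, \emph{On polynomial free-by-cyclic groups}, arXiv:2412.16150.

\bibitem{Osi} D.~Osin, \emph{Elementary subgroups of relatively hyperbolic groups and bounded generation}, Internat. J. Algebra Comput. \textbf{16} (2006), 99--118.

\bibitem{Pre} J.-P. Pr\'eaux, \emph{Conjugacy problem in groups of oriented geometrizable 3-manifolds}, Topology \textbf{45} (2006), 171--208.

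\bibitem{RS} E.~Rips and Z.~Sela, \emph{Cyclic splittings of finitely presented groups and the canonical JSJ decomposition}, Ann. of Math. \textbf{146} (1997), 53--109.

\end{thebibliography}

\end{document}
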